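# Exact long-time transport of a heated granular gas in a washboard potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ hard rods that follow Langevin dynamics in a tilted washboard potential and collide elastically or inelastically. Impacts slower than an arbitrarily small cutoff are elastic. For every friction, tilt, temperature, rod size and restitution coefficient, we prove that the rods converge at long times to Brownian motions with asymmetric collisions. The interaction survives through a single number $\kappa$, fixed by the two-rod problem. The mobility is exactly that of one particle. The diffusion coefficient of the packet is never below the one-particle value $D$. When $\kappa\ne0$ it is strictly larger and grows as $\frac29|\kappa|ND$. We compute $\kappa$ for short, weakly inelastic rods. This proves the inelastic enhancement of diffusion at every nonzero tilt and every friction outside a discrete set.

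## I. INTRODUCTION

Driven motion over a corrugated landscape is common to colloids in optical lattices, ions in channels and grains on rough slopes. For independent Brownian particles (IBP) it is well understood. The mobility is known at any damping [1], and the diffusion coefficient has a large peak near the depinning threshold [2,3].

Costantini, Cecconi and Marini Bettolo Marconi [4] compared the IBP with an elastic particle system (EPS) and an inelastic particle system (IPS) by simulation. Their two indicators were the mobility and the spreading
$$R(t)=\frac1N\sum_i\big\langle[x_i(t)-\langle x_{CM}(t)\rangle]^2\big\rangle ,\qquad D_N=\lim_{t\to\infty}\frac{R(t)}{2t}.$$
They found that collisions change the mobility little, skew the packet, and can enhance diffusion, notably in the underdamped IPS. At low temperature $R(t)$ did not become linear in their runs.

Later work on this geometry has concentrated on overdamped elastic rods. Their currents have been studied by simulation and approximate theories, with exact results for commensurate sizes [5], and they support solitary cluster waves [6]. The spreading of a finite packet is solved on a flat substrate [7]. Separately, Brownian motions with asymmetric collisions have been obtained as limits of lattice exclusion processes [8] and solved by Bethe ansatz [9]. We know of no derivation of the long-time transport of inertial or inelastic rods in a washboard.

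Several questions thus remain. Does $D_N$ exist, or can dissipation bind the rods into permanent clusters? Is the enhancement a lasting effect? How does it depend on $N$? We answer them by deriving the process of Refs. [8,9] from the rod dynamics.

Section II defines the model. Section III gives the long-time limit and the mobility, and Section IV the spreading. Section V evaluates $\kappa$ to first order. Sections VI and VII treat the overdamped and underdamped regimes, and Section VIII concludes.

## II. MODEL

Rods of unit mass and length $\sigma\ge0$ move on the line, with gaps $g_i=x_{i+1}-x_i-\sigma$. Between collisions,
$$dx_i=v_i\,dt,\qquad dv_i=[G(x_i)-\gamma v_i]\,dt+\sqrt{2\gamma T}\,dW_i ,\tag{1}$$
where $G=F-\Psi'$, $\Psi=-V_0\cos(2\pi x/w)$ and $\gamma,T>0$.

In a collision with impact speed $u=v_i-v_{i+1}$, rod $i$ gives momentum $(1+\alpha)u/2$ to rod $i+1$, with $0<\alpha\le1$. We depart from Ref. [4] in one respect: $\alpha$ is replaced by $1$ when $u\le u_c$. The cutoff $u_c>0$ is arbitrary. Making slow impacts elastic is a standard way to exclude inelastic collapse [10].

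Initial gaps are positive. We call $r=\sum_ig_i$ the *width* of the packet. The *displacement* over a time interval starting at $t_0$ is the largest value of $|x_i(t)-x_i(t_0)-V(t-t_0)|$ on it, with $V$ defined next.

### A. One rod

The generator is $L=v\partial_x+(G-\gamma v)\partial_v+\gamma T\partial_v^2$, with semigroup $P_t$. Let $f$ be the stationary density on $[0,w)\times\mathbb R$. The drift $V$, corrector $\varphi$ and diffusion coefficient $D$ are given by [11]
$$V=\int vf,\qquad L\varphi=V-v,\qquad D=\gamma T\int\varphi_v^2f .$$
No periodic solution has $\varphi_v\equiv0$, so $D>0$.

Call a function *tame* if it is smooth, periodic in $x$, and polynomially bounded in $v$ together with each derivative. For tame $h$ with $\int hf=0$, the equation $L\psi=h$ has a tame solution. Indeed, exponential ergodicity [12] gives a polynomially bounded solution, which satisfies
$$\psi=P_1\psi-\int_0^1P_th\,dt.\tag{2}$$
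The integral is tame because the derivatives of the flow (1) are bounded. A change of initial point can be undone by time 1 with a smooth deterministic shift of the path. Girsanov's formula then gives $|\nabla^kP_1\psi|\le C_k(P_1\psi^2)^{1/2}$.

### B. Basic bounds

Collisions do not increase $|v|^2=\sum v_i^2$. Each one increases $\sum_iiv_i$ by at least $u/2$. Hence
$$d|v|^2\le(C-\gamma|v|^2)\,dt+d(\text{martingale}),\qquad \sum_{\rm collisions}u\le2\Big[\sum_iiv_i\Big]_0^t-2\sum_ii\!\int_0^t\! dv_i^{\rm free},\tag{3}$$
where $dv_i^{\rm free}$ is the increment in (1). In particular, inelastic collisions cannot accumulate.

In the coordinates $x_i-i\sigma$, an elastic collision exchanges labels. By Girsanov's theorem, the motion between inelastic collisions is therefore locally equivalent in law to that of ordered independent Ornstein–Uhlenbeck particles. Their crossings are binary, transversal [13] and locally finite. So the process is defined for all times.

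Fix a large $v_0$. Call an integer time *calm* if $|v|\le v_0$, and call the motion between successive calm times a *step*.

**Lemma 1.** (a) The duration, the largest speed and the sum of impact speeds in a step have moments of all orders, bounded uniformly in the starting state.

(b) For each $r_1$ there are $r_2$ and $\delta>0$ with the following property. From any calm state with $r\le r_1$, with probability at least $\delta$, time 1 is calm and $r_1\le r(1)\le r_2$.

*Proof.* Part (a) follows from (3), applied also to powers of $|v|^2$. For large $v_0$ the duration has an exponential tail.

For (b), add large outward forces to rods $1$ and $N$ during $[0,\frac12]$. Collisions only push these rods outward, so $r(\frac12)\ge r_1+1$ with probability at least $0.9$. During $[\frac12,1]$, add a much larger friction to all rods. By (3), with probability at least $0.9$, the width then changes by less than 1 and time 1 is calm. The upper bound $r_2$ also follows from (3). The modified law has uniformly bounded entropy relative to the true one, so the event has true probability bounded below. ∎

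## III. LONG-TIME REGIME AND MOBILITY

For real $\kappa$, define $Y$ in $\mathbb W=\{y_1\le\dots\le y_N\}$ by
$$dY_i=d\beta_i+\tfrac{1+\kappa}2\,d\Lambda_{i-1}-\tfrac{1-\kappa}2\,d\Lambda_i .\tag{4}$$
The $\beta_i$ are independent standard Brownian motions, and $\Lambda_0=\Lambda_N=0$. Each $\Lambda_i$ is continuous and nondecreasing, and grows only when $Y_i=Y_{i+1}$.

The gaps of $Y$ have the positive definite covariance matrix $\mathsf C={\rm tridiag}(-1,2,-1)$. Their reflection matrix $\mathsf R$ satisfies $\mathsf R+\mathsf R^{\mathsf T}=\mathsf C$. Two published facts therefore apply for every real $\kappa$:

- Since $\mathsf R$ is completely-$\mathcal S$, $Y$ exists from every starting point and is unique in law. It is strong Markov, its law is continuous in the starting point, and it spends zero time on the boundary [14].
- The identity for $\mathsf R$ is the skew-symmetry condition. Under it, two gaps never vanish together at a positive time [15].

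Rescale the rods as
$$X_i^\lambda(t)=\frac{x_i(\lambda t)-i\sigma-V\lambda t}{\sqrt{2D\lambda}} .$$

**Theorem 1.** For any parameters of the model there is a real $\kappa$, independent of $N$, with the following property. Let $\lambda\to\infty$ with bounded initial velocities and $X^\lambda(0)\to y$. Then $X^\lambda$ converges in law, locally uniformly in time, to $Y$ started at $y$. All moments converge.

For a fixed initial state we have $y=0$. Every rod then has asymptotic velocity $V$, so **the IPS, EPS and IBP have exactly the same mobility $V/F$**. Also, $D_N$ always exists and no permanent cluster forms.

For $N=1$ the theorem is the martingale central limit theorem. We treat two rods next and then use induction. By Lemma 1 we may start from a calm state.

### A. Two rods

Put $z_i=x_i+\varphi(x_i,v_i)-Vt$. Between collisions, $dz_i=dM_i=\sqrt{2\gamma T}\varphi_v\,dW_i$. Let $A(t)$ and $B(t)$ be the accumulated jumps of $Z=z_2-z_1$ and of $z_1+z_2$. States are taken modulo translation by $w$.

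**Recurrence.** Let $g^{(k)}$ be the gap at the start of step $k$. Let $c_k$ be the sum of $u(1+|v|)^m$ over the collisions in that step. We take $m$ large enough that $c_k$ dominates, up to a constant, the jumps of the tame functions used below. By Lemma 1(a), the conditional moments of $c_k$ decay faster than any power of $g^{(k)}$.

At calm times $Z=g+O(1)$. The increment of $M_2-M_1$ over a step has mean zero and bounded moments. For large $g$ its variance is bounded below, because $\varphi_v\not\equiv0$ and the free motion has full support.

Set $U=(Z+Z_0)^{1/2}$, with $Z_0$ chosen so that $U\ge1$ at calm times. The inequality $\sqrt{1+y}\le1+y/2-y^2/8+C|y|^3$ gives
$$E[\Delta U]\le-c\,(1+g)^{-3/2}\quad\text{for }g>g_0,$$
and $E[\Delta U]\le C$ otherwise.

Let $\mathcal K$ be the set of calm states with $g\le g_0$, and $\tau$ the next calm time in $\mathcal K$. Summing over the steps before $\tau$ gives
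$$E\sum_k(1+g^{(k)})^{-3/2}+E\sum_kc_k\le C(1+g)^{1/2}.\tag{5}$$
The stopped $U$ is a positive supermartingale, so $g^{(k)}$ cannot tend to infinity. Hence $\tau<\infty$ almost surely. Starting in $\mathcal K$, the Markov property and (5) also give
$$E\Big(\sum_kc_k\Big)^2\le E\sum_k\big[c_k^2+Cc_k(1+g^{(k+1)})^{1/2}\big]\le C.\tag{6}$$

**Definition of $\kappa$.** From $\mathcal K$, Lemma 1(b) leads at time 1 to a compact set outside $\mathcal K$. From there the collision-free motion has, at time 2, a density bounded below on a ball in $\mathcal K$. Here we use that a Langevin process killed outside a bounded, smooth, connected set of positions has a continuous positive density [16].

The successive visits to $\mathcal K$ thus satisfy Doeblin's condition and have a unique stationary law $\pi$. Define
$$a=E_\pi A(\tau),\qquad b=E_\pi B(\tau),\qquad \kappa=b/a.\tag{7}$$

We must show that $a>0$. Let $\tau_\ell$ be the first calm time with $g\ge\ell$. By (5), the number of steps before $\tau\wedge\tau_\ell$ has finite mean. For a calm state $\xi$, optional stopping gives
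$$e(\xi):=Z(\xi)+E_\xi A(\tau)-E_\xi Z(\tau)=\lim_{\ell\to\infty}E_\xi[Z(\tau_\ell);\tau_\ell<\tau]\ge0 .$$
By (5), $e\ge g-C(1+g)^{1/2}\ge1$ for large $g$. Lemma 1(b) and the Markov property then give $e\ge\delta$ on $\mathcal K$. By stationarity, $a=E_\pi e>0$.

**The limit.** The following estimates are uniform over times up to a fixed multiple of $\lambda$. We write $O_P$ and $o_P$ for orders in probability.

Let $\nu(t)$ count the visits to $\mathcal K$. By (5), jumps before the first visit total $O_P(\lambda^{1/4})$. By Doeblin's condition and (6), the sums of $A$ over the first $j$ excursions differ from $ja$ by $O_P(\sqrt n)$, uniformly in $j\le n$. The same holds for $B$ and $jb$.

At each visit $Z$ is bounded, so $A\le C+|Z(0)|+|M_2-M_1|=O_P(\sqrt\lambda)$. Since $\nu=O(\lambda)$ and $a>0$, it follows that $\nu=O_P(\sqrt\lambda)$. Using the excursion estimate again, with (6) for the unfinished excursion,
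$$A=a\nu+O_P(\lambda^{1/4}),\qquad B=b\nu+O_P(\lambda^{1/4}),\qquad\sum_kc_k=O_P(\sqrt\lambda).$$

Apply Itô's formula to a tame solution of $L\psi=2\gamma T\varphi_v^2-2D$. It gives $\langle M_i\rangle_t=2Dt+O_P(\sqrt\lambda)$. The rescaled $M_1,M_2$ therefore converge to independent Brownian motions.

The values of $\varphi$ are $o_P(\sqrt\lambda)$, so $Z\ge-o_P(\sqrt\lambda)$. Moreover, $\nu$ grows only when $Z$ is bounded. Skorokhod's reflection argument yields
$$a\nu(t)=\sup_{s\le t}\,[Z(0)+M_2(s)-M_1(s)]_-+o_P(\sqrt\lambda).$$
Thus the rescaled $A$ and $B$ converge to $\Lambda_1$ and $\kappa\Lambda_1$. This is (4) for $N=2$.

### B. Many rods

Let $N\ge3$, and assume convergence in law for fewer rods.

**Starting with $r(y)>0$.** Fix a time horizon. Divide it into equal intervals and choose one gap $j_k$ for each interval. Consider the open set of paths on which gap $j_k$ stays positive throughout interval $k$, for every $k$.

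On such paths, both the rods and $Y$ split into two independent smaller systems on each interval. The rod velocities at the division times are tight, by (3). The induction hypothesis, applied interval by interval, gives $E\Phi(X^\lambda)\to E\Phi(Y)$ for every bounded continuous $\Phi$ supported in this set.

Countably many such sets cover all paths with $r>0$ throughout. These paths carry the whole law of $Y$, by Ref. [15]. A partition of unity gives convergence in law. It is uniform over compact sets of starting points with $r>0$.

**Escape from a cluster.** We claim that, for large $\ell$, any calm state reaches a calm state of width at least $\ell$, with
$$E[\text{time}]\le C\ell^2,\qquad E[\text{displacement}]\le C\ell.\tag{8}$$

Started at the origin, $Y(1)$ has positive width almost surely. By scaling and continuity in the starting point, there is then a $C_1$ such that a $Y$-packet of width $r$ exceeds width $4r$ at time $C_1r^2$ with probability above $0.95$.

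By the previous case, after adjusting $C_1$, the same holds with probability above $0.9$ for calm rods with $r\ge r_0$. For suitable $C_2$, their displacement in that time is below $C_2r$, also with probability above $0.9$.

Define a *stage*, starting from width $r\ge r_0$, as follows. Run until the first calm time at which the elapsed time has reached $C_1r^2$ or the displacement has reached $C_2r$. Then continue, if necessary, until a calm time with width at least $r_0$.

By Lemma 1, the continuation has bounded mean duration and displacement. The overshoot in the first part is at most the largest of $C_1r^2+1$ steps, which has mean $O(r)$ by the second-moment bound. A stage therefore has mean duration $O(r^2)$ and mean displacement $O(r)$. For large $r_0$ it ends with width at least $3r$ with probability at least $2/3$.

Let $r^{(k)}$ be the successive widths, stopped on reaching $\ell$. Before stopping,
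$$E[\min(r^{(k+1)},3\ell)\mid\text{past}]\ge2r^{(k)} .$$
Hence $E\sum_kr^{(k)}\le3\ell$ and $E\sum_k(r^{(k)})^2\le3\ell^2$, where the sums run over the stages performed. This proves (8).

**Starting with $r(y)=0$.** Take $\ell=\eta\sqrt\lambda$ in (8). Except with probability $O(\sqrt\eta)$, the escape takes rescaled time at most $\eta$ and rescaled displacement at most $\sqrt\eta$. The rods are then in a compact set of starting points with $r>0$, where the first case applies. Let $\lambda\to\infty$ and then $\eta\to0$, using continuity of $Y$ in its starting point. The induction is complete.

**Moments.** Any sequence of calm states has a subsequence along which each rescaled gap converges in $[0,\infty]$. Groups separated by infinite gaps do not meet, with probability tending to one. So there is a $C_3$ such that, for large $\lambda$ and every calm state, the displacement up to time $\lambda$ reaches $C_3\sqrt\lambda$ with probability at most $\frac12$.

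Restart at the next calm time whenever this happens. The number $J$ of restarts before time $\lambda$ satisfies $P(J\ge j)\le2^{-j}$. The total displacement is at most $(J+1)(C_3\sqrt\lambda+\Delta)$, where $\Delta$ is the largest displacement in one of the first $\lambda+1$ steps. By Lemma 1(a), all moments of $\Delta/\sqrt\lambda$ tend to zero. All moments of $X^\lambda$ are therefore bounded, and hence converge. ∎

## IV. SPREADING OF THE PACKET

From now on $Y$ denotes the solution of (4) at time 1, started at the origin. Let $c=E\sum_iY_i/N$ and $\mathbf 1=(1,\dots,1)$. Theorem 1 gives
$$\langle x_{CM}\rangle=Vt+c\sqrt{2Dt}+o(\sqrt t),\qquad \frac{D_N}D=\frac1NE|Y-c\mathbf 1|^2 .$$
The skewness of the rod positions about their centre of mass converges in law to that of the $Y_i$.

**Theorem 2.** Let $N\ge2$.

(a) $D_N\ge D$, with equality if and only if $\kappa=0$. The constant $c$ has the sign of $\kappa$. For two rods, $D_2/D=1+(\frac12-\frac1\pi)\kappa^2$.

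(b) If $\kappa\ne0$, then as $N\to\infty$,
$$D_N\sim\tfrac29|\kappa|ND,\qquad c\sim\tfrac43\,{\rm sgn}(\kappa)\sqrt{|\kappa|N},\qquad {\rm Skew}\to-\tfrac{2\sqrt2}5\,{\rm sgn}(\kappa),$$
the last in probability. The empirical law of ${\rm sgn}(\kappa)Y_i/(2\sqrt{|\kappa|N})$ tends to the triangular density $2y$ on $[0,1]$.

The triangle is the familiar Burgers wave, and the corresponding profile for $|\kappa|\le1$ appears in Ref. [9]. We need it for all real $\kappa$ and with moments. Our proof uses Nash's entropy identity [17] and a divergence form like that of Osada and Kotani [18].

### A. Two identities

Let $\mathsf J_{jk}={\rm sgn}(k-j)$. The pushing direction on the face $y_i=y_{i+1}$ is $\frac12(1+\kappa\mathsf J)(\mathbf e_{i+1}-\mathbf e_i)$. This is the conormal direction of the operator $\frac12\nabla\cdot(1-\kappa\mathsf J)\nabla$.

Extend this operator to $\mathbb R^N$ by permutation symmetry. It is uniformly elliptic with bounded coefficients. Its fundamental solution is therefore continuous and has two-sided Gaussian bounds [17].

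The symmetrized fundamental solution is the transition density of (4). To see this, apply the resolvent to a smooth function with compact support inside $\mathbb W$. The result is bounded, is smooth up to the open faces, and satisfies the oblique boundary condition. Since the process avoids the edges, Itô's formula identifies it with the resolvent of (4). Continuity extends the identification to the origin.

By self-similarity, the density $p$ of $Y$ satisfies
$$\int_{\mathbb W}\nabla h\cdot[(1+\kappa\mathsf J)\nabla p+yp]\,dy=0.\tag{9}$$
Take $h=\ln p$. The Gaussian bounds and Caccioppoli's inequality justify removing a spatial cutoff. The term with $\mathsf J$ vanishes by antisymmetry, and $y$ is tangent to the faces. With $s=\nabla\ln p$, we obtain
$$E|s|^2=-E[Y\cdot s]=N.\tag{10}$$

For a Lipschitz function $\eta$, let $\ell_i[\eta]$ be the integral of $\eta(y_i)p$ over the face $y_i=y_{i+1}$, with $\ell_0=\ell_N=0$. Integration by parts gives
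$$E[\eta(Y_j)s_j]=\ell_j-\ell_{j-1}-E\eta'(Y_j).$$
Now take $\nabla h=\eta(y_j)\mathbf e_j$ in (9). The terms with $\mathsf J$ telescope, leaving
$$E[Y_j\eta(Y_j)-\eta'(Y_j)]=\ell_{j-1}-\ell_j+\kappa(\ell_{j-1}+\ell_j).\tag{11}$$

### B. Enhancement

The field $y-c\mathbf 1$ is tangent to the faces, so $E[s\cdot(Y-c\mathbf 1)]=-N$. With (10), this gives the Cramér–Rao-type identity
$$\frac{D_N}D=1+\frac1NE|s+Y-c\mathbf 1|^2\ \ge1 .$$
Summing (11) with $\eta=1$ gives $Nc=2\kappa\sum_i\ell_i[1]$, so $c$ has the sign of $\kappa$.

Equality forces $p\propto e^{-|y-c\mathbf 1|^2/2}$. The interior equation $\Delta p+\nabla\cdot(yp)=0$ then forces $c=0$, hence $\kappa=0$. Conversely, $\kappa=0$ gives ordered independent Brownian motions.

For $N=2$, both $Y_2-Y_1$ and $\Lambda_1$ have the law of $\sqrt2$ times the modulus of a standard Gaussian, and they are independent of $\beta_1+\beta_2$. This gives the stated $D_2$ and proves (a).

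### C. Large packets

By reflection we may take $\kappa>0$.

**The rear.** Summing (11) with $\eta=\min(y,0)$ gives
$$\sum_jE(Y_j)_-^2\le N.\tag{12}$$

**The front.** Take $\eta=y_+$. Put $m_j=E(Y_j)_+^2$, $\omega_j=P(Y_j>0)$ and $d_j=\ell_{j-1}-\ell_j$. Then $m_j$ is nondecreasing, and
$$m_j=\omega_j+d_j+\kappa(\ell_{j-1}+\ell_j),\qquad|d_j+\omega_j|\le(m_jEs_j^2)^{1/2}.\tag{13}$$
For $j=N$ this gives $m_N\le(1+\kappa)^2N$. With $k_0=N-\lceil\sqrt N\rceil$, we claim the sharp bound
$$m_{k_0}\le4\kappa N+O(\sqrt N).\tag{14}$$

We may assume $m_{k_0}\ge\kappa N$. By (10) and (13),
$$\sum_{j>k_0}d_j^2/m_j\le N+O(\sqrt N).$$
So some $k\in[k_0,N)$ has $d_{k+1}^2/m_{k+1}=O(\sqrt N)$. Multiply the identity in (13) by $d_j/m_j$ and sum over $j>k$. Summation by parts and the monotonicity of $m_j$ give
$$\ell_k-\frac{\kappa\ell_k^2}{m_{k+1}}\le N+O(\sqrt N).$$
By (13), the left side equals
$$\frac{m_{k+1}}{4\kappa}-\frac{[\omega_{k+1}+(1-\kappa)d_{k+1}]^2}{4\kappa m_{k+1}} .$$
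This proves (14).

**The bulk.** Now take $\eta=1$. Fix $q\ge2$ and let $\Delta_i=Y_{i+1}-Y_{i+1-q}$. Consider the vector field with components
$$\frac{y_j-y_{i+1-q}}{y_{i+1}-y_{i+1-q}+\epsilon}\quad\text{for }i+2-q\le j\le i,$$
and zero otherwise. Its components lie in $[0,1]$, and it is tangent to every face except face $i$. Integrating it against $\nabla p$ and letting $\epsilon\to0$ gives
$$(q-1)E[1/\Delta_i]\le\ell_i+\sum_{j=i+2-q}^iE|s_j|.\tag{15}$$
By (10), $\sum_jE|s_j|\le N$, and hence also $\ell_i\le N$.

The random monotone functions $y_N(\theta)=Y_{\lceil\theta N\rceil}/\sqrt N$ have suprema bounded in mean square. By Helly's theorem they have subsequential limits in law. Let $y$ be one, and let $\bar y=Ey$.

Sum (11) and (15) over indices between $\theta N$ and $\theta'N$, and use convexity of $1/x$. The errors are $O(qN)$, against main terms of order $N^{3/2}$. Letting $N\to\infty$ and then $q\to\infty$, Fatou's lemma gives
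$$\int_\theta^{\theta'}\bar y\ \ge\ 2\kappa\,E\frac{(\theta'-\theta)^2}{y(\theta'+)-y(\theta-)} .$$
Letting $\theta'\downarrow\theta$ gives $\bar y\ge2\kappa E[1/y']$ almost everywhere. By Jensen's inequality,
$$(\bar y^2)'\ge2\bar y\,Ey'\ge4\kappa .$$

On the other hand, (12) gives $y\ge0$, and (14) gives $\bar y(1-)^2\le4\kappa$. All these inequalities must therefore be equalities. Thus $\bar y=2\sqrt{\kappa\theta}$, and $y'=\bar y'$ by the equality case of Jensen's inequality. Then $y\ge\bar y$, and equality of the means gives $y=\bar y$.

Since $\sup|y_N|$ is tight, all empirical moments converge in probability.

The second moment also converges in mean. Indeed, (14) and the limit just found show that $(Y_{k_0})_+^2/N\to4\kappa$ in $L^1$. This variable dominates $(Y_j)_+^2/N$ for $j\le k_0$. The remaining $O(\sqrt N)$ rods and the negative parts contribute nothing in the limit, by the bound on $m_N$ and (12).

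For uniform $\theta$, the variable $2\sqrt{\kappa\theta}$ has mean $\frac43\sqrt\kappa$, variance $\frac29\kappa$ and skewness $-2\sqrt2/5$. This proves (b). ∎

## V. ROD SIZE AND INELASTICITY

Formula (7) shows that $\kappa=0$ in three cases:

- at $F=0$, by reflection symmetry;
- on a flat substrate, where $\varphi=v/\gamma$ and momentum is conserved in collisions;
- for elastic rods with $\sigma$ a multiple of $w$, where collisions only exchange labels.

In all three cases $D_N=D$. To find when $\kappa\ne0$, we expand about elastic point particles. With $u=v-v'$ and $Q(u)=u|u|\mathbf 1_{|u|>u_c}$, write
$$[\![h]\!]=\int_0^w\!dx\iint dv\,dv'\,f(x,v)f(x,v')\,h .$$
Inside the bracket, $\varphi$ and its derivatives are evaluated at $(x,v)$.

**Theorem 3.** At any friction, $[\![u\varphi]\!]>0$, and as $\sigma\to0$ and $\alpha\to1$,
$$\kappa=k_\sigma\,\sigma-k_\alpha(1-\alpha)+o(\sigma+1-\alpha),\qquad k_\sigma=\frac{[\![u\varphi_x]\!]}{2[\![u\varphi]\!]},\quad k_\alpha=\frac{[\![Q(u)\varphi_v]\!]}{4[\![u\varphi]\!]}.\tag{16}$$

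*Proof.* Put $\epsilon=\sigma+1-\alpha$. In a collision with incoming velocities $v>v'$, the jump of $z_1+z_2$ is
$$\sigma[\varphi_x(x,v)-\varphi_x(x,v')]-\tfrac{1-\alpha}2\,u\,\mathbf 1_{u>u_c}[\varphi_v(x,v)-\varphi_v(x,v')],$$
up to $\epsilon^2u$ times a polynomial in the speeds. At $\epsilon=0$, the jump of $Z$ is $2[\varphi(x,v)-\varphi(x,v')]$.

The constants in Section III A are uniform for small $\epsilon$. So $a$ and $b/\epsilon$ are approximated, uniformly in $\epsilon$ and exponentially in $n$, by the mean contributions of the $n$th excursion from a fixed state.

Fix $n$ and use the same noise for all $\epsilon$. Up to the end of that excursion, the path at $\epsilon=0$ has finitely many collisions, all transversal. Almost surely none has $u=u_c$, and at integer times the path avoids the boundaries of $\mathcal K$ and of the calm set. The excursion sums therefore converge almost surely. By (6) they converge in mean, so we may average the jumps in the system with $\epsilon=0$.

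That system consists of two ordered independent particles. It has the invariant measure $f(x_1,v_1)f(x_2,v_2)$ on $x_1<x_2$, which is unique up to a factor by Harris recurrence [12]. By Kac's formula, stationary excursion averages are a fixed multiple of averages per unit time in this measure. The collision flux is $u_+f(x,v)f(x,v')$. Exchanging $v$ and $v'$ gives
$$a\propto2[\![u\varphi]\!],\qquad b\propto\sigma[\![u\varphi_x]\!]-\tfrac{1-\alpha}2[\![Q\varphi_v]\!],$$
to leading order and with the same positive factor. ∎

## VI. NEARLY OVERDAMPED REGIME

Let $n(x)$ be the normalized overdamped stationary density. It solves $Gn-Tn'=\hat V/w$, where the constant $\hat V$ has the sign of $F$. Put $\tilde n(x)=n(w/2-x)$.

**Theorem 4.** As $\gamma\to\infty$ with the other parameters fixed,
$$k_\sigma\to k_\infty=\frac{\hat V}{2Tw}\,\frac{\int(n-\tilde n)^2dx}{\int n^2\tilde n\,dx},\qquad \gamma k_\alpha\to2\sqrt{\frac T\pi}\,(1+\zeta)e^{-\zeta}\,k_\infty,\tag{17}$$
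where $\zeta=u_c^2/4T$. For $V_0>0$ and $F\ne0$, $k_\infty$ is nonzero and has the sign of $F$.

Excluded volume thus advances the packet along the tilt, and inelasticity holds it back. For small $u_c$, an inelastic rod acts to first order as an elastic one of effective length $\sigma-2(1-\alpha)\sqrt{T/\pi}/\gamma$. This quantifies the competition between the two mechanisms described in Ref. [4].

*Proof.* Let $P^0_t$ be the Gaussian process obtained by setting $G=0$, and let $\mathcal M(v)$ be the Maxwellian. Over a time $\delta\gamma$ with $\delta\le1$, the Girsanov density between $P$ and $P^0$ and its inverse have all moments bounded uniformly in $\gamma$. The total variation distance is $O(\sqrt\delta)$. Also, $P^0_{\delta\gamma}$ tends to a heat kernel on the circle times $\mathcal M$. Three consequences follow.

(i) The stationary velocity is a Gaussian plus a term bounded by $\|G\|_\infty/\gamma$. Hence $fP^0_\gamma\le Ce^{-cv^2}$. Since $f=fP_\gamma$, Hölder's inequality bounds $fe^{cv^2}$ in every $L^k(e^{-cv^2}dx\,dv)$, $k<\infty$, uniformly in large $\gamma$.

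(ii) The density $f$ is within $O(\sqrt\delta)$ of $fP^0_{\delta\gamma}$ in $L^1$. So it is relatively compact as $\gamma\to\infty$, with limits of the form $n_*(x)\mathcal M(v)$.

(iii) The kernels $P_\gamma$ from any two states with bounded speeds overlap by a fixed amount, because the kernels $P_\gamma^0$ do. By Harris's theorem [12], $L^{-1}$ has norm $O(\gamma)$ on centred functions in polynomially weighted supremum norms.

For a smooth function $h(x)$, direct calculation gives
$$L\Big(h+\frac{vh'}\gamma+\frac{v^2h''}{2\gamma^2}\Big)=\frac{Th''+Gh'}\gamma+\frac{\frac12v^3h'''+Gvh''}{\gamma^2}.\tag{18}$$
Integrating against $f$, with $h$ periodic, shows that $n_*=n$. Thus $f\to n\mathcal M$ in $L^1$. By (i), brackets of polynomially bounded functions converge.

Since $G(w/2-x)=G(x)$, the function $H=w\tilde n$ has mean one and solves $TH'+GH=\hat V$. Take $h'=H$ in (18). The last term is odd in $v$, so it can be cancelled by adding $\gamma^{-3}\varphi_3$, with $\varphi_3$ an odd cubic in $v$. Therefore
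$$\varphi=h-x+\frac{vH}\gamma+\frac{v^2H'}{2\gamma^2}+\frac{\varphi_3}{\gamma^3}+\text{const}+\psi,\qquad L\psi=V-\frac{\hat V}\gamma+O(\gamma^{-3}).$$
Integration against $f$ shows that $L\psi=O(\gamma^{-3})$. By (iii), $\psi=O(\gamma^{-2})$.

Next, $\gamma T\int\psi_v^2f=-\int f\psi L\psi$ gives $\|\psi_v\|_{L^2(f)}=O(\gamma^{-3})$.

Finally, use (2) with time $\gamma$ in place of 1. Over that time the derivative of the flow in $x$ stays bounded, and a shift in $x$ can be undone at bounded Girsanov cost. Hence $\psi_x=O(\gamma^{-2})$.

Terms of $\varphi$, $\varphi_x$ and $\varphi_v$ that do not depend on $v$ drop out of the brackets by antisymmetry. We are left with
$$\gamma[\![u\varphi]\!]\to T\!\int n^2H,\qquad\gamma[\![u\varphi_x]\!]\to T\!\int n^2H',\qquad\gamma^2[\![Q\varphi_v]\!]\to\frac{4T^{3/2}}{\sqrt\pi}(1+\zeta)e^{-\zeta}\!\int n^2H' .$$
The last prefactor is $\frac12E[|u|^3;|u|>u_c]$ for a centred Gaussian $u$ of variance $2T$.

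The equations for $n$ and $H$ give $T(nH)'=\hat V(n-\tilde n)$. Multiply by $n$ and integrate, using $\int n(nH)'=\frac12\int n^2H'$ and $\int\tilde n^2=\int n^2$. The result is
$$\int n^2H'=\frac{\hat V}T\int(n-\tilde n)^2 ,$$
which gives (17). If $n=\tilde n$, the same two equations force $n'=0$. For $F\ne0$ this makes $G$ constant, that is, $V_0=0$. ∎

## VII. UNDERDAMPED REGIME

The expansion of Section VI fails at low friction. However, the conclusion $k_\alpha\ne0$ extends there by analytic continuation.

**Theorem 5.** Fix $V_0>0$, $F\ne0$, $T$, $w$ and $u_c$. Then $k_\alpha\ne0$ for all $\gamma$ outside a discrete subset of $(0,\infty)$. For each such $\gamma$ and all $\alpha<1$ sufficiently close to 1, point particles satisfy
$$D_N^{\rm IPS}>D_N^{\rm EPS}=D\quad(N\ge2),\qquad D_N^{\rm IPS}/D_N^{\rm EPS}\sim\tfrac29|\kappa|N\quad(N\to\infty).$$
For rods with $\sigma>0$, the ratio $D_N^{\rm IPS}/D_N^{\rm EPS}$ exceeds any prescribed constant at large $N$, provided $1-\alpha$ and $\sigma/(1-\alpha)$ are small enough.

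*Proof.* By Theorem 4, $[\![Q\varphi_v]\!]\ne0$ for large $\gamma$. We show that it is real analytic in $\gamma>0$. The other statements then follow from (16) and Theorem 2.

Let $\mathcal H^k$ be the Sobolev space of order $k$ in $(x,v)$ over the measure $dx\,\mathcal M\,dv$, which does not depend on $\gamma$. With $\partial_v^*=v/T-\partial_v$, we have
$$L=-\gamma T\partial_v^*\partial_v+v\partial_x+G\partial_v,\qquad[\partial_v,L]=\partial_x-\gamma\partial_v,\qquad[\partial_x,L]=G'\partial_v .$$
The commutators have order one, and $v\partial_x$ is antisymmetric in $\mathcal H^0$. Hence, locally uniformly in $\gamma$,
$${\rm Re}\langle h,(z-L)h\rangle_k\ge(z-C_k)\|h\|_k^2+\tfrac12\gamma T\|\partial_vh\|_k^2 .$$
The same estimate holds for the $\mathcal H^0$-adjoint $L^\dagger$.

For large $z$, put $\mathcal R=(z-L)^{-1}$. The estimate shows that $\mathcal R$, $\partial_v\mathcal R$, $\mathcal R\partial_v^*$ and $\partial_v\mathcal R\partial_v^*$ are bounded on $\mathcal H^k$. The Neumann series for a small complex change of $\gamma$ therefore converges, so $\mathcal R$ is analytic in $\gamma$.

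Functions with $h,\partial_vh\in\mathcal H^0$ and $v\partial_xh\in L^2_xH^{-1}_v$ embed compactly in $\mathcal H^0$ [19]. Thus $\mathcal R$ is compact on $\mathcal H^0$. Interpolation with $\mathcal H^3$ makes it compact on $\mathcal H^2$. The same arguments apply to $L^\dagger$.

If $L^\dagger\rho=0$, then $\rho\mathcal M$ is a finite invariant measure, hence a multiple of $f$. Since $\int f\ne0$, the eigenvalue zero is algebraically simple. Analytic perturbation theory [20] now shows that $f/\mathcal M$ and the centred $\varphi$ are analytic in $\gamma$, with values in $\mathcal H^2$.

The $\mathcal H^2$ norm of $\rho$ controls $\sup_x\|\rho(x,\cdot)\|_{L^2(\mathcal M)}$ and $\|v^2\rho\|_0$. So $[\![Q\varphi_v]\!]$ is a bounded trilinear function of $(f/\mathcal M,f/\mathcal M,\varphi)$, and it is analytic in $\gamma$. ∎

## VIII. CONCLUSIONS

At long times, a finite granular packet in a washboard is described by three numbers: $V$ and $D$ from one rod, and $\kappa$ from two. Collisions leave the mobility unchanged, with a correction of order $t^{-1/2}$ at finite times. They can never reduce the diffusion coefficient of the packet.

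When $\kappa\ne0$, $D_N$ grows linearly with $N$ and a large packet becomes triangular, with skewness of modulus $2\sqrt2/5$. The enhancement reported in Ref. [4] is therefore not a fixed transport coefficient of the gas. Weak inelasticity alone produces it, both at high friction and, apart from isolated values of $\gamma$, at low friction.

Reference [4] also reports that lowering $\alpha$ reverses the skewness, while the diffusivity first falls and then rises. Theorem 2 gives this pattern when $\kappa$ changes sign. The comparison is only qualitative, because those runs start with a dense packet and need not have reached the long-time regime. For the present collision law, Theorem 1 shows that any nonlinear growth of $R(t)$ is transient.

Three limitations remain. The proofs require $u_c>0$. The limit $t\to\infty$ is taken before $N\to\infty$, and we do not estimate the crossover time. Finally, Theorems 1 and 2 hold for every $\alpha\in(0,1]$, but we have shown $\kappa\ne0$ only for short, weakly inelastic rods. At the value $\alpha=0.8$ used in Ref. [4], $\kappa$ must be obtained from the two-rod formula (7).
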